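\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\Hsym}{\mathbb H_{\mathrm{sym}}}
\newcommand{\Htrace}{\mathbb H_{\mathrm{trace}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Weyl}{\operatorname{Weyl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title[Dimension-free recovery of simplex frames]{Dimension-free recovery of simplex frames from third order symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

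\begin{document}

\begin{abstract}
Golovaty, Kurzke, Montero and Spirn identified tetrahedral frames with the traceless symmetric third order tensors on $\R^3$ that satisfy a quadratic constraint, and recovered the frame by maximizing a determinant. We prove a quantitative form of their theorem for regular simplex frames in every dimension. A quartic potential, equal to theirs in dimensions two and three, bounds the squared distance from an arbitrary traceless symmetric tensor to the set of frames, with a constant that does not depend on the dimension. The exponent and the dependence on the dimension are optimal. The vectors of the frame are recovered, with the same accuracy, as local maximizers of a cubic form. The proof rests on a dimension-free error bound for orthogonally decomposable tensors in terms of the commutators of their slices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
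\tableofcontents

\section{Introduction}

In this paper we study how accurately a frame is determined by a tensor that satisfies the equations of a frame only approximately. A \emph{simplex frame}, or frame with \emph{$n+1$-hedral symmetry}, is a set of unit vectors $u^1,\dots,u^{n+1}\in\R^n$ with $\ip{u^j}{u^k}=-1/n$ for $j\ne k$. When $n=3$ these are the tetrahedral frames that describe certain phases of bent-core liquid crystals \cite{LR}. A frame is encoded by the traceless symmetric tensor $\Q=\sum_j(u^j)^{\otimes3}$, and we write $\M_n$ for the set of all such tensors. Viewed as an $n\times n^2$ matrix, each of them satisfies
\begin{equation}\label{e:constraint}
\Q\Q^\top=\lambda_n^2I,\qquad \lambda_n^2=\frac{(n+1)(n^2-1)}{n^3}.
\end{equation}

Golovaty, Kurzke, Montero and Spirn \cite[Theorems 4.1 and 4.2]{GKMS} proved that \eqref{e:constraint} characterizes $\M_n$ among traceless symmetric tensors for $n=2,3$. For $n=3$ they recover the frame as the set of maximizers of $a\mapsto\det\sum_ja_j\Q_j$ on the sphere. They ask whether the characterization persists for $n\ge4$. This exact question is settled by work of Fox \cite{Fox1,Fox2}, written in the language of harmonic cubics and commutative algebras. Fox classifies the solutions of \eqref{e:constraint} for $n\le4$, gives solutions that are not simplex frames for $n\ge4$, and shows that in every dimension the simplex is singled out by a further quadratic condition, called conformal associativity. A closely related theorem of Boralevi, Draisma, Horobe\c t and Robeva \cite{BDHR} says that a real symmetric third order tensor is \emph{orthogonally decomposable}, that is, of the form $\sum_bs_bf_b^{\otimes3}$ with orthonormal $f_b$, exactly when its slices commute; see also \cite{Koiran}.

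The Ginzburg--Landau relaxation of \cite{GKMS} only penalizes the constraints, so one needs to know what a small residual says about a tensor. The results above concern exact solutions. The perturbation theory of orthogonally decomposable tensors \cite{AY,MHG} assumes that a nearby exact tensor is given. Dimension-free stability is known for a fixed number of almost commuting matrices in the Hilbert--Schmidt norm \cite{FK,Glebsky}, whereas here the number of slices grows with their size. Kitaev \cite{Kitaev} proved dimension-free stability of $C^*$-algebras when the axioms hold up to a small error uniformly on the unit ball. A polynomial potential controls only a mean square of the error.

\subsection{Results and organization of the paper}

The commutators $[\Q_i,\Q_j]_{kl}$ form a tensor with the symmetries of a curvature tensor. Let $\Weyl(\Q)$ be its totally traceless part, and set
\begin{equation}\label{e:potential}
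W_n(\Q)=|\Q\Q^\top-\lambda_n^2I|^2+|\Weyl(\Q)|^2 .
\end{equation}
The second term vanishes identically for $n\le3$, so $W_2$ and $W_3$ are the potentials of \cite{GKMS}. Our main result, Theorem~\ref{t:main}, is that
\begin{equation}\label{e:intro}
\dist(\Q,\M_n)^2\le C\,W_n(\Q)
\end{equation}
for every $n\ge2$ and every traceless symmetric $\Q$, with one absolute constant $C$. No smallness is assumed. The case $W_n(\Q)=0$ is the characterization of \cite{GKMS} and \cite{Fox1}. To our knowledge, no bound that is uniform in $n$ was known.

In Section~\ref{s:tensors} we state the inequality behind \eqref{e:intro}. For every symmetric third order tensor $T$, with no trace condition and no normalization,
\[
\min_S|T^\top T-S^\top S|^2\le C\sum_{i,j}|[T_i,T_j]|^2,
\]
where $S$ ranges over the orthogonally decomposable tensors (Theorem~\ref{t:odeco}). The reverse inequality also holds, so this is a quantitative form of the theorem of \cite{BDHR} that is sharp up to the value of $C$.

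In Section~\ref{s:recovery} we prove \eqref{e:intro} and show that neither the exponent nor the weight of either term of $W_n$ can be improved by more than a constant factor. We also extend determinant maximization to all $n\ge3$ and to tensors off $\M_n$ (Theorem~\ref{t:recovery}). Section~\ref{s:discussion} lists what remains open.

Theorem~\ref{t:odeco} is proved in Appendices~A and~B. The main difficulty is to find a single vector $x$ for which $T_x$ is close to a multiple of $xx^\top$, without losing accuracy each time the dimension is reduced. We discard a small bad subspace and study an almost invariant projection of least rank. This strategy is modelled on Kun's expander decomposition \cite{Kun}, of which a matrix version was developed by Alekseev, Liu and Thom \cite{ALT}. The auxiliary minimization that keeps the projection away from the bad subspace is inspired by expander trimming \cite{SW}. The rounding by level sets is the usual argument for Cheeger's inequality, in the operator form that goes back to Connes \cite{Connes}.

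\section{Symmetric 3rd order tensors and their commutators}\label{s:tensors}

\subsection{Notation}

As in \cite{GKMS}, $\Hsym(m,3)$ is the space of symmetric third order tensors on $\R^m$ and $\Htrace(m,3)$ is the subspace of traceless ones. We write $|\cdot|$ for the Euclidean norm of any array, $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ for the trace norm and $\preceq$ for the order of symmetric matrices. The letters $C,c$ denote positive absolute constants that may change from line to line.

We regard $T\in\Hsym(m,3)$ as the $m\times m^2$ matrix $(T_1|\dots|T_m)$ of its slices. We put $T_x=\sum_ix_iT_i$ and $T(x,y,z)=\ip{T_xy}{z}$, and define
\begin{gather*}
G_T=TT^\top=\sum_iT_i^2,\qquad M_T=T^\top T,\\
(A_T)_{ijkl}=[T_i,T_j]_{kl}=(M_T)_{ik,jl}-(M_T)_{jk,il}.
\end{gather*}
Thus $|T_x|^2=\ip{G_Tx}{x}$ and $|M_T|=|G_T|$. The linear map that sends $M_T$ to $A_T$ has norm at most $2$ and annihilates fully symmetric fourth order tensors. The tensor $A_T$ has the symmetries of a curvature tensor. Its entries are also those of the associator
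\[
A_T[x,y]=T_{T_xy}-T_xT_y ,
\]
since $A_T[e_j,e_k]_{pq}=(A_T)_{kpjq}$. Hence there is a matrix $D_T\succeq0$ with
\begin{equation}\label{e:D}
\ip{D_Tx}{x}=\sum_j|[T_x,T_j]|^2=\sum_j|A_T[x,e_j]|^2,\qquad \tr D_T=|A_T|^2 .
\end{equation}
For $S,T\in\Hsym(m,3)$ and any $m\times m$ matrix $X$,
\begin{equation}\label{e:basic}
|S^\top T|^2=\tr(G_SG_T),\qquad \Big|\sum_iS_iXT_i\Big|\le\|S\|\,\|T\|\,|X| .
\end{equation}
Writing $M_T-M_S=(T-S)^\top T+S^\top(T-S)$, we obtain
\begin{equation}\label{e:Mdiff}
|M_T-M_S|^2\le C\tr(G_TG_{T-S})\qquad\text{whenever }G_S\preceq3G_T .
\end{equation}

\subsection{Tensors with almost commuting slices}

\begin{theorem}\label{t:odeco}
For every $m$ and every $T\in\Hsym(m,3)$ there are an orthonormal basis $f_1,\dots,f_m$ and numbers $s_b\ge0$ such that $S=\sum_bs_bf_b^{\otimes3}$ satisfies
\[
\tfrac12|A_T|\le|T^\top T-S^\top S|\le C|A_T| .
\]
\end{theorem}

The first inequality holds for every orthogonally decomposable $S$, because $M_S=\sum_bs_b^2f_b^{\otimes4}$ is fully symmetric. The second is proved in Appendix~B.

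\begin{corollary}\label{c:basis}
For every $T\in\Hsym(m,3)$ there is an orthonormal basis with
\[
\Big|T-\sum_bf_b^{\otimes3}\Big|\le C\big(|A_T|+|G_T-I|\big).
\]
\end{corollary}

\begin{proof}
Put $G=G_T$ and $\delta=|A_T|+|G-I|$. Work in the basis of Theorem~\ref{t:odeco}, with signs changed so that $T_{bbb}\ge0$. Let $O$ be the matrix $T$ with the columns indexed by the pairs $(b,b)$ set to zero. Since $M_S$ is supported in those columns, $\tr(GOO^\top)=|T^\top O|^2\le C\delta^2$. Also $OO^\top\preceq G$, so $|OO^\top|^2\le C\delta^2$. Therefore
\[
|O|^2=\tr(GOO^\top)+\tr((I-G)OO^\top)\le C\delta^2 .
\]
Put $o_b=(G_{bb}-T_{bbb}^2)^{1/2}$. The sum of the squares of the off-diagonal entries of $T$ is $\sum_bo_b^2$, and by symmetry it is at most $2|O|^2$. For the diagonal entries, use $|1-T_{bbb}|\le|1-G_{bb}|+o_b$.
\end{proof}

\subsection{Tensors generated by a frame with $n+1$-hedral symmetry}

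Let $\Q^*\in\M_n$ be generated by $u^1,\dots,u^{n+1}$. We recall from \cite[Section 3]{GKMS} the elementary identities
\begin{equation}\label{e:frame}
\sum_ju^j=0,\quad \sum_ju^j(u^j)^\top=\frac{n+1}{n}I,\quad \Q^*_{u^j}=\frac{n+1}n\Big(u^j(u^j)^\top-\frac In\Big).
\end{equation}
Note also that $1\le\lambda_n^2\le32/27$.

\begin{lemma}\label{l:growth}
For every unit vector $a$,
\[
\Q^*(a,a,a)\le1-n^{-2}-\min_j\big(1-\ip a{u^j}\big),
\]
with equality at each $u^j$.
\end{lemma}

\begin{proof}
Put $t_j=\ip a{u^j}$ and $t=\max_jt_j$. Expanding $\sum_j(t_j-t)(t_j+1/n)^2\le0$ with the help of \eqref{e:frame} gives $\sum_jt_j^3\le1-n^{-2}-(1+1/n)^2(1-t)$. The value at $u^j$ is $1-n^{-2}$.
\end{proof}

In particular $\Q^*$ determines its frame. The group $O(n)$ acts transitively on frames, and the stabilizer $\mathfrak S_{n+1}$ contains reflections. So $\M_n\cong SO(n)/\mathfrak A_{n+1}$, where $\mathfrak A_{n+1}$ is the alternating group.

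We pass from frames to orthonormal bases by the standard device of adjoining a unit; compare \cite{Fox2}. Put $m=n+1$ and write $\R^m=\R^n\oplus\R\omega$ with $|\omega|=1$. The \emph{lift} of $\Q\in\Htrace(n,3)$ is the tensor $\widehat\Q\in\Hsym(m,3)$ that restricts to $(n/m)^{3/2}\Q$ on $\R^n$ and has $\widehat\Q_\omega=m^{-1/2}I$.

\begin{lemma}\label{l:lift}
The lifts of the elements of $\M_n$ are exactly the tensors $\sum_bf_b^{\otimes3}$, where $(f_b)$ is an orthonormal basis with $\ip{f_b}\omega=m^{-1/2}$ for all $b$. Moreover, for all $\Q\in\Htrace(n,3)$,
\[
c\,W_n(\Q)\le|A_{\widehat\Q}|^2+|G_{\widehat\Q}-I|^2\le C\,W_n(\Q).
\]
\end{lemma}

\begin{proof}
The formula $f_b=(n/m)^{1/2}u^b+m^{-1/2}\omega$ is a bijection between frames and such bases. This gives the first claim.

Since $\Q$ is traceless, $G_{\widehat\Q}-I$ vanishes on $\omega$ and equals $(n/m)^3(G_\Q-\lambda_n^2I)$ on $\R^n$. The slice $\widehat\Q_\omega$ commutes with all others, so $A_{\widehat\Q}$ vanishes when one of its arguments is $\omega$. On $\R^n$ it equals $(n/m)^3\mathcal R$, where
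\begin{equation}\label{e:R}
\mathcal R_{ijkl}=(A_\Q)_{ijkl}+\kappa_n(\delta_{ik}\delta_{jl}-\delta_{jk}\delta_{il}),\qquad \kappa_n=\frac{\lambda_n^2}{n-1}=\frac{m^2}{n^3}.
\end{equation}
The Weyl part of $\mathcal R$ is $\Weyl(\Q)$, and its Ricci contraction is $\sum_i\mathcal R_{ijil}=(\lambda_n^2I-G_\Q)_{jl}$. The orthogonal decomposition of curvature tensors \cite[Section 1.G]{Besse} reads
\[
|\mathcal R|^2=|\Weyl(\Q)|^2+\frac4{n-2}|\mathrm{Ric}_0|^2+\frac2{n(n-1)}(\tr\mathrm{Ric})^2 .
\]
Here $\mathrm{Ric}_0$ is the traceless Ricci tensor, and the middle term is absent for $n=2$. Hence $|\Weyl(\Q)|^2\le|\mathcal R|^2\le|\Weyl(\Q)|^2+4|G_\Q-\lambda_n^2I|^2$.
\end{proof}

It follows that both $W_n$ and $\mathcal R$ vanish on $\M_n$.

\section{Recovery of $n+1$-hedral frames in all dimensions}\label{s:recovery}

\subsection{The potential and the distance to the set of frames}

\begin{theorem}\label{t:main}
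There is an absolute constant $C$ such that for every $n\ge2$ and every $\Q\in\Htrace(n,3)$, the distance $d=\dist(\Q,\M_n)$ satisfies
\[
d^2\le C\,W_n(\Q)\qquad\text{and}\qquad W_n(\Q)\le C(d^2+d^4).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l:lift} and Corollary~\ref{c:basis}, there is an orthonormal basis of $\R^m$ such that $S=\sum_bf_b^{\otimes3}$ satisfies $\delta:=|\widehat\Q-S|\le CW_n(\Q)^{1/2}$. The unit vector $v=m^{-1/2}\sum_bf_b$ is close to $\omega$, because
\[
|v-\omega|^2=\sum_b\big(\ip{f_b}\omega-m^{-1/2}\big)^2=|S_\omega-\widehat\Q_\omega|^2\le\delta^2 .
\]
Let $R$ be a planar rotation with $Rv=\omega$, so that $|R-I|=\sqrt2|v-\omega|$. Put $S'=\sum_b(Rf_b)^{\otimes3}$. Changing one factor at a time gives $|S'-S|\le3|R-I|\le C\delta$. Since $\ip{Rf_b}\omega=m^{-1/2}$, the tensor $S'$ is the lift of some $\Q^*\in\M_n$. Thus
\[
|\Q-\Q^*|=(m/n)^{3/2}|\widehat\Q-S'|\le C\delta .
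\]

For the second inequality, take $\Q^*$ nearest to $\Q$. Both $|G_\Q-G_{\Q^*}|$ and $|M_\Q-M_{\Q^*}|$ are at most $2\lambda_nd+d^2$, and $W_n(\Q^*)=0$.
\end{proof}

So $W_n$ is comparable to $d^2$ for $d\le1$, uniformly in $n$, and the exponent is optimal. The next proposition shows that neither term of $W_n$ can be given a weight that tends to zero. It uses the direct sums that already appear in \cite{Fox1}.

\begin{proposition}\label{p:sharp}
Let $n\ge4$, and suppose that $\alpha,\beta\ge0$ satisfy
\[
\dist(\Q,\M_n)^2\le\alpha|\Q\Q^\top-\lambda_n^2I|^2+\beta|\Weyl(\Q)|^2
\]
for all $\Q\in\Htrace(n,3)$. Then $\alpha\ge c$ and $\beta\ge c$.
\end{proposition}

\begin{proof}
Taking $\Q=0$ gives $\alpha\ge\lambda_n^{-2}$. Next split $\R^n$ into orthogonal blocks of dimensions $k\in\{2,3\}$. Let $\Q$ be a direct sum of elements of $(\lambda_n/\lambda_k)\M_k$. Then $\Q$ satisfies \eqref{e:constraint}, and $|\Weyl(\Q)|^2\le4|G_\Q|^2\le Cn$.

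Since $1-k^{-2}=\lambda_k\sqrt{1-1/k}$, Lemma~\ref{l:growth} gives $\Q(a,a,a)\le\lambda_n\sqrt{2/3}$ on the unit sphere. For $\Q^*\in\M_n$ we have $|\Q|^2=|\Q^*|^2=(n+1)\lambda_n\sqrt{1-1/n}$ and $\ip\Q{\Q^*}=\sum_j\Q(u^j,u^j,u^j)$. Hence
\[
|\Q-\Q^*|^2\ge2(n+1)\lambda_n\big(\sqrt{3/4}-\sqrt{2/3}\big)\ge cn. \qedhere
\]
\end{proof}

\subsection{Recovery procedure}

For $a\in\mathbb S^{n-1}$ define
\[
\mu_\Q(a)=\tfrac13\tr(\Q_a^3).
\]
When $n=3$ this is $\det\Q_a$, the function maximized in \cite{GKMS}. Critical points are taken on the sphere.

\begin{theorem}\label{t:recovery}
There are absolute constants $r,c,C>0$ with the following property. Let $n\ge3$, let $\Q\in\Htrace(n,3)$ satisfy $\Q\Q^\top\preceq2I$, and let $u^1,\dots,u^{n+1}$ be the frame of a nearest point $\Q^*\in\M_n$.
\begin{enumerate}
\item For all $j$ outside a set of at most $CW_n(\Q)$ indices, $\mu_\Q$ has exactly one critical point $b^j$ within geodesic distance $r$ of $u^j$. It is a strict local maximizer, and the sum over these $j$ satisfies
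\[
\sum_j|b^j-u^j|^2\le C\,W_n(\Q).
\]
\item If $W_n(\Q)\le c$, then no index is excluded, and $b^1,\dots,b^{n+1}$ are exactly the critical points at which $\mu_\Q\ge\max\mu_\Q-r^2/36$.
\end{enumerate}
\end{theorem}

The hypothesis $\Q\Q^\top\preceq2I$ is automatic when $W_n(\Q)\le1/2$.

\begin{proof}
Let $Y(\Q)_{ijk}=\tr(\Q_i\Q_j\Q_k)$. This is a symmetric tensor with slices $\sum_j\Q_j\Q_i\Q_j$. For $\Q^*$ the tensor \eqref{e:R} vanishes, that is, $[\Q^*_i,\Q^*_j]=-\kappa_n(e_ie_j^\top-e_je_i^\top)$. Therefore
\[
Y(\Q^*)=\gamma_n\Q^*,\qquad \gamma_n=\lambda_n^2-\kappa_n=\frac{(n+1)^2(n-2)}{n^3}\in\Big[\frac{16}{27},1\Big].
\]
Write $V=Y(\Q)/\gamma_n=\Q^*+F$ and $f(a)=V(a,a,a)=3\mu_\Q(a)/\gamma_n$. The second formula in \eqref{e:basic} bounds the array $\tr(U_iS_jT_k)$ by $|U|\,\|S\|\,\|T\|$. So $|F|\le C|\Q-\Q^*|$, and by \eqref{e:frame} and Theorem~\ref{t:main},
\begin{equation}\label{e:F}
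\sum_j|F_{u^j}|^2=\frac{n+1}n|F|^2\le CW_n(\Q).
\end{equation}
Also $|V(a,a',a'')|\le C$ for all unit vectors $a,a',a''$.

The Hessian of $f$ at $a$ in a unit tangent direction $v$ is $6V(a,v,v)-3V(a,a,a)$. If $a$ is within $r$ of $u^j$, then by \eqref{e:frame} this is at most $-\frac83+Cr+9|F_{u^j}|$. Fix $r\le1$ so small that this bound is at most $-1$ whenever $|F_{u^j}|\le r/10$. Exclude the indices with $|F_{u^j}|>r/10$; by \eqref{e:F} there are at most $CW_n(\Q)$ of them.

For any other $j$, the function $f$ is strongly concave along geodesics in the cap of radius $r$ about $u^j$, and $|\nabla f(u^j)|\le3|F_{u^j}|<r/2$. Hence $f<f(u^j)$ on the boundary of the cap. So $f$ has a unique critical point $b^j$ in the cap, this point maximizes $f$ there, and $|b^j-u^j|\le3|F_{u^j}|$. Now \eqref{e:F} proves (1).

If $c$ is small and $W_n(\Q)\le c$, then $|F|\le r^2/24$ and no index is excluded. Lemma~\ref{l:growth} gives $f(b^j)\ge\max f-2|F|\ge\max f-r^2/12$. Outside the caps it gives $f\le\max f+2|F|-r^2/3\le\max f-r^2/4$. Since $3\le3/\gamma_n<6$, this proves (2).
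\end{proof}

\section{Discussion}\label{s:discussion}

Theorem~\ref{t:main} provides a quartic Ginzburg--Landau potential for simplex frame fields in every dimension. It vanishes exactly on $SO(n)/\mathfrak A_{n+1}$, is nondegenerate there and is coercive. For $n\ge3$ the fundamental group of this manifold is finite, so $W_n$ meets hypotheses (H1)--(H4) of Canevari, Fu and Wang \cite{CFW}.

We have not determined the best numerical constants. The proofs are effective, but the values they give are large. They also do not provide a fast algorithm when $W_n(\Q)$ is a small multiple of $n$, since Appendix~A uses a nonconvex minimization. Finally, it would be interesting to have an analogue of Theorem~\ref{t:odeco} for tensors of higher order, which would apply to the $n$-cross fields of \cite{GMS}.

\section{Appendix A: Existence of an almost rank-one slice}

In this section $T\in\Hsym(m,3)$, and we drop the subscript from $G_T$, $A_T$ and $D_T$. The first lemma treats tensors with a single scale.

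\begin{lemma}\label{l:one}
For every $\delta\in(0,1)$ there is $\e>0$, independent of $m$, such that the following holds. If $G\preceq I$, $K\succeq0$ and
\begin{equation}\label{e:hyp}
\tr(I-G)+|A|^2+\tr K\le\e m,
\end{equation}
then there is a unit vector $x$ with $T(x,x,x)\ge1-\delta$ and $\ip{Kx}x\le\delta$.
\end{lemma}

\begin{proof}
Let $\Phi(X)=\sum_iT_iXT_i$. This map is self-adjoint and order preserving, $\Phi(I)=G$, and $|\Phi X|\le|X|$ by \eqref{e:basic}. For symmetric $X$ put
\[
\E(X)=\frac12\sum_i|[X,T_i]|^2,\qquad \ell(X)=\tr X-\ip X{\Phi X}\ge\tr(X-X^2).
\]
Write $X^{(k)}T$ for the result of applying a matrix $X$ to the $k$-th index of $T$. Then $|X^{(k)}T|\le|X|$. For an orthogonal projection $P$ and $P_\perp=I-P$,
\[
\E(P)=\ip P{\Phi P_\perp}=|P^{(1)}P_\perp^{(2)}T|^2\le\ell(P).
\]
Let $\eta>0$ be small, depending only on $\delta$, and put $\e=\eta^7/2$. Let $B$ be the spectral projection of $D+K$ for the interval $(\eta^6,\infty)$.

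\step1 Let $X$ minimize
\[
\Pi(X)=\ell(X)+\ip B{\Phi X}-\eta\tr X
\]
over $0\preceq X\preceq I$. By \eqref{e:D} and \eqref{e:hyp},
\[
-\eta\tr X\le\Pi(X)\le\Pi(I)\le\tr(I-G)+\tr B-\eta m\le-\eta m/2 .
\]
So $\tr X\ge m/2$. Call a nonzero projection $P$ \emph{admissible} if
\[
\E(P)\le\eta^2\tr P\qquad\text{and}\qquad\tr(PX)\ge\tfrac12\tr P .
\]
The identity is admissible. Fix an admissible $P$ of least rank $p$.

\step2 We claim that $Z=PXP$ satisfies
\begin{equation}\label{e:trim}
\ell(Z)+\ip B{\Phi Z}\le C\eta p .
\end{equation}
Put $Z'=P_\perp XP_\perp$, $F=PXP_\perp$ and $H=B-X-Z-Z'$. Then $\|H\|\le2$, $\|F\|\le1$ and $|F|^2\le p$. Expanding $X=Z+Z'+F+F^\top$ gives
\[
\Pi(X)-\Pi(Z)-\Pi(Z')=-2\ip Z{\Phi Z'}+2\ip H{\Phi F}.
\]
Here $0\le\ip Z{\Phi Z'}\le\E(P)$. For the last term we use the full symmetry of $T$. We have $\ip H{\Phi F}=\ip{H^{(3)}P^{(1)}T}{F^{(1)}T}$, and we split the second index according to $I=P+P_\perp$. This yields
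\begin{align*}
|\ip H{\Phi F}|&\le2|P^{(1)}P^{(2)}T|\,|F^{(1)}P^{(2)}T|+2|P^{(1)}P_\perp^{(2)}T|\,|F^{(1)}T|\\
&\le4\sqrt{p\,\E(P)}\le4\eta p,
\end{align*}
where we used $F=FP_\perp$ in the first product. Since $\Pi(Z')\ge\Pi(X)$, we get $\Pi(Z)\le10\eta p$, and \eqref{e:trim} follows.

\step3 Let $J\preceq P$ be the spectral projection of $Z$ for $(1/2,1]$, and let $k$ be its rank. By \eqref{e:trim},
\[
\|J-Z\|_1\le2\tr(Z-Z^2)\le C\eta p .
\]
As $\tr Z\ge p/2$, we have $p/3\le k\le p$. Moreover,
\begin{gather*}
\ell(J)\le\ell(Z)+3\|J-Z\|_1,\qquad \tr(J(I-X))=\tr(J(J-Z))\le\|J-Z\|_1,\\
|BJ|\le|B\,\Phi J|+|J-\Phi J|\le\sqrt{2\ip B{\Phi Z}}+\sqrt{2\ell(J)} .
\end{gather*}
The last bound uses $(\Phi J)^2\preceq\Phi J\preceq2\Phi Z$ and $|\Phi J|\le|J|$. Hence
\begin{equation}\label{e:J}
\ell(J)+\tr(JB)+\tr(J(I-X))\le C\eta k .
\end{equation}

For $y$ in the range of $J$, put $N_y=JT_yJ$ and consider the nonnegative quadratic form
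\[
q(y)=|y|^2-|N_y|^2+|By|^2+\tr(N_y^2(I-X)).
\]
Summing over an orthonormal basis of that range, we have $\sum N_y^2\preceq JGJ\preceq J$ and
\[
\sum|N_y|^2=|J^{(1)}J^{(2)}J^{(3)}T|^2\ge\ip J{\Phi J}-\E(J)\ge k-2\ell(J).
\]
So \eqref{e:J} gives $\tr q\le C\eta k$.

If $k=1$, a unit vector $y$ spanning the range of $J$ has $T(y,y,y)^2\ge1-C\eta$ and $|By|^2\le C\eta$. Let $x$ be the normalization of $\pm(I-B)y$, with a suitable sign. Then $T(x,x,x)\ge1-C\sqrt\eta$ and $\ip{Kx}x\le\eta^6$, which proves the lemma. It remains to rule out $k\ge2$.

\step4 Suppose $k\ge2$. The subspace where $\tr N_y=0$ has dimension at least $k/2$, so it contains a unit vector $y$ with $q(y)\le C\eta$. Put $N=N_y$ and $R=T_{(I-B)y}$. Since $|T_y-N|^2=|T_y|^2-|N|^2\le q(y)$, we have
\begin{gather*}
|R-N|\le C\sqrt\eta,\qquad 1-C\eta\le|N|\le1,\qquad |R|\le1,\\
\tr(R^2(I-X))\le C\eta,\qquad \E(R)\le\eta^6/2 .
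\end{gather*}
The last inequality comes from \eqref{e:D} and the definition of $B$.

For $t>t_0:=2/(3\sqrt k)$, let $P_t^\pm$ be the spectral projection of $\pm R$ for $(t,\infty)$. Each $P_t^\pm$ has rank less than $k$. Indeed, $N$ is traceless of rank at most $k$, so its positive and negative parts have trace at most $\sqrt k/2$. A subprojection $P'$ of $P_t^\pm$ of rank $k$ would therefore satisfy
\[
\tfrac23\sqrt k<\pm\tr(P'R)\le\big(\tfrac12+C\sqrt\eta\big)\sqrt k,
\]
which is impossible for small $\eta$.

Write $\int$ for the sum over both signs of the integrals over $t>t_0$ with respect to $2t\,dt$. First,
\[
\int\tr P_t^\pm=\tr(R^2-t_0^2I)_+\ge|RJ|^2-\tfrac49\ge\tfrac12 .
\]
Second,
\[
\int\tr(P_t^\pm(I-X))\le\tr(R^2(I-X))\le C\eta .
\]
Third, work in an eigenbasis of $R$, with eigenvalues $r_a$, and put $w_{ab}=\sum_iT_{iab}^2$. Then $\sum_bw_{ab}\le1$, and $\E(\phi(R))=\frac12\sum w_{ab}(\phi(r_a)-\phi(r_b))^2$ for any function $\phi$. By the Cauchy--Schwarz inequality,
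\[
\int\E(P_t^\pm)\le\frac12\sum_{a,b}w_{ab}|r_a-r_b|(|r_a|+|r_b|)\le\sqrt{2\E(R)}\,|R|\le\eta^3 .
\]
These three estimates show that, for small $\eta$, some $P'=P_t^\pm$ satisfies
\[
\eta^{-2}\E(P')+2\tr(P'(I-X))<\tr P' .
\]
This projection is admissible and has rank less than $k\le p$, a contradiction.
\end{proof}

We now remove the assumption of a single scale. The next lemma shows that entries of $T$ that link different scales are controlled by $A$. Since $T_x=0$ for $x\in\ker G$, we may restrict $T$ to the range of $G$, and we assume from now on that $G$ is invertible.

\begin{lemma}\label{l:scales}
In an eigenbasis of $G$, with eigenvalues $g_i$,
\[
\sum_{i,j,k}\frac{(g_i-g_j)^2}{g_i+g_j}T_{ijk}^2\le2|A|^2 .
\]
\end{lemma}

\begin{proof}
Put $\xi_{ijk}=\ip{T_i}{A[e_j,e_k]}=g_iT_{ijk}-\tr(T_iT_jT_k)$. The matrices $g_i^{-1/2}T_i$ are orthonormal, so $\sum\xi_{ijk}^2/g_i\le|A|^2$. The trace is symmetric in $i,j,k$, so $(g_i-g_j)T_{ijk}=\xi_{ijk}-\xi_{jik}$. Finally, $(\xi-\xi')^2/(g+g')\le\xi^2/g+\xi'^2/g'$.
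\end{proof}

\begin{lemma}\label{l:many}
For every $\delta\in(0,1)$ there is $\e>0$, independent of $m$, such that the following holds. If $K,L\succeq0$ and
\[
|A|^2+\tr K+\tr(LG)<\e|G|^2,
\]
then there are a unit vector $y$ and a number $\beta>0$ with
\[
|T_y-\beta yy^\top|\le\delta\beta,\qquad\ip{Ky}y\le\delta^2\beta^4,\qquad\ip{Ly}y\le\delta^2\beta^2 .
\]
\end{lemma}

\begin{proof}
Put $\tau=\e^{1/4}\le1$ and $t_\nu=e^{(\nu+\theta)\tau}$ for $\nu\in\mathbb Z$, where $\theta$ is uniformly distributed in $[0,1]$. Let $P_\nu$ be the spectral projection of $G$ for the window $(t_{\nu-1},t_\nu]$, and let $k_\nu$ be its rank. Let $T^\nu$ be the restriction of $T$ to the range of $P_\nu$, and let $\widetilde T$ be the direct sum of the $T^\nu$. Then $G_{T^\nu}\preceq t_\nu P_\nu$ and $G_{\widetilde T}\preceq G$.

Two eigenvalues $g_i,g_j$ lie in different windows with probability
\[
\min\big\{1,\tau^{-1}|\log(g_i/g_j)|\big\}\le\frac C\tau\,\frac{|g_i-g_j|}{g_i+g_j}.
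\]
We have $\sum g_iT_{ijk}^2=|G|^2$. So by Lemma~\ref{l:scales} and the Cauchy--Schwarz inequality, we can fix $\theta$ so that
\[
\sigma:=\tr(GG_{T-\widetilde T})\le\frac C\tau\sum_{i,j,k}|g_i-g_j|T_{ijk}^2\le\frac C\tau|A||G|\le C\tau|G|^2 .
\]
By \eqref{e:Mdiff}, $\sum_\nu|A_{T^\nu}|^2=|A_{\widetilde T}|^2\le C(|A|^2+\sigma)$. Also
\[
\tr(t_\nu P_\nu-G_{T^\nu})\le\tau t_\nu k_\nu+\tr(P_\nu G_{T-\widetilde T}).
\]
Let $\Theta_\nu$ be the left side of \eqref{e:hyp} for the tensor $t_\nu^{-1/2}T^\nu$ and the matrix $P_\nu(t_\nu^{-2}K+t_\nu^{-1}L)P_\nu$ on the range of $P_\nu$. Since $|G|^2\le\sum t_\nu^2k_\nu$,
\[
\sum_\nu t_\nu^2\Theta_\nu\le\tau\sum_\nu t_\nu^2k_\nu+C\big(\sigma+|A|^2+\tr K+\tr(LG)\big)\le C\tau\sum_\nu t_\nu^2k_\nu .
\]
Hence some window with $k_\nu>0$ has $\Theta_\nu\le C\tau k_\nu$. For small $\e$, Lemma~\ref{l:one} applies to it with $\delta^2/2$ in place of $\delta$. Put $\beta=t_\nu^{1/2}$. We obtain a unit vector $y$ in the window that satisfies the last two conclusions and has $T(y,y,y)\ge(1-\delta^2/2)\beta$. As $|T_y|\le\beta$, the first conclusion follows as well.
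\end{proof}

\section{Appendix B: Proof of Theorem~\ref{t:odeco}}

\begin{proof}[Proof of Theorem~\ref{t:odeco}]
Put $\alpha=|A_T|$ and $G=G_T$. As before, we assume that $G$ is invertible and work in an eigenbasis of $G$. We collect all eigenvectors whose slices are nearly of rank one, show that they account for the whole tensor, and then orthonormalize them.

\step1 We first delete the entries that link distant scales. Call $\lfloor\log_2g_i\rfloor$ the level of the index $i$. Let $T'$ keep those entries of $T$ whose three levels differ pairwise by at most one, and put $E=T-T'$. For a deleted entry we have $g_{\max}>2g_{\min}$, so $g_{\max}\le6(g_{\max}-g_{\min})^2/(g_{\max}+g_{\min})$. Lemma~\ref{l:scales} gives
\begin{equation}\label{e:E}
\tr(GG_E)=\sum g_iE_{ijk}^2\le C\alpha^2 .
\end{equation}

Decompose a vector as $h=\sum_\nu h_\nu$ according to levels. The matrix $T'_{h_\nu}$ is obtained from $T_{h_\nu}$ by deleting entries, and each position survives for at most three values of $\nu$. Thus $|T'_h|^2\le3\sum_\nu|T_{h_\nu}|^2=3|T_h|^2$, that is, $G_{T'}\preceq3G$. By \eqref{e:Mdiff},
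\begin{equation}\label{e:band}
|M_T-M_{T'}|\le C\alpha,\qquad|A_{T'}|\le C\alpha .
\end{equation}
Write $h\circ h'=T'_hh'$. The $(j,k)$ entry of $T'_h$ vanishes unless $g_j<4g_k$, so $|G^{1/2}T'_hG^{-1/2}|\le2|T'_h|$. Consequently
\begin{equation}\label{e:algebra}
|T_{h\circ h'}|=|G^{1/2}T'_hh'|\le4|T_h||T_{h'}| .
\end{equation}

\step2 Call a unit vector $x$ an \emph{atom} if $x\circ x=s_xx$ with $s_x>0$, and if $F_x=T'_x-s_xxx^\top$ satisfies $|F_x|\le s_x/10$. Note that $F_xx=0$. For distinct atoms $x,y$, put $c_{xy}=\ip xy$. Computing $T'(x,x,y)$ in two ways gives
\[
s_xc_{xy}-s_yc_{xy}^2=\ip{F_y}{xx^\top},\qquad|\ip{F_y}{xx^\top}|\le\tfrac1{10}s_y(1-c_{xy}^2).
\]
If $s_x\ge s_y$, then considering the two signs of $c_{xy}$ separately we find $s_x|c_{xy}|\le s_y/5$. So in either order $|c_{xy}|\le1/5$ and $s_y|c_{xy}|\le s_x/5$. It follows that there are finitely many atoms and that $s_x|c_{xy}|\le2|\ip{F_y}{xx^\top}|$.

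Let $\X$ be the matrix whose columns are the vectors $x\otimes x$ for the atoms $x$. Let $\rho=\|\X\|^2$, which is the norm of the Gram matrix $(c_{xy}^2)$. Then
\begin{equation}\label{e:row}
\sum_{x\ne y}s_x^2c_{xy}^2\le4\rho|F_y|^2\le\frac\rho{25}s_y^2\qquad\text{for each atom }y.
\end{equation}
Schur's test with weights $s_x^2$ gives $\rho\le1+\rho/25$, so $\rho\le2$.

Next, $A_{T'}[x,x]=s_xF_x-F_x^2$ has norm at least $\frac9{10}s_x|F_x|$. It is the image of $x\otimes x$ under a linear map of Hilbert--Schmidt norm $|A_{T'}|$. Therefore
\begin{equation}\label{e:atoms}
\sum_xs_x^2|F_x|^2\le C\|\X\|^2|A_{T'}|^2\le C\alpha^2 .
\end{equation}
Let $Z$ be the matrix with columns $s_xx$, and put $\Lambda=\operatorname{diag}(s_x)$. By \eqref{e:row} and \eqref{e:atoms},
\begin{equation}\label{e:gram}
|Z^\top Z-\Lambda^2|^2=\sum_{x\ne y}s_x^2s_y^2c_{xy}^2\le C\alpha^2 .
\end{equation}

\step3 Put $S^0=\sum_xs_xx^{\otimes3}=Z\X^\top$ and $U=T'-S^0$; if there are no atoms, $S^0=0$. Since $Z=T'\X$, we have
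\[
G_{S^0}\preceq2ZZ^\top\preceq4G_{T'},\qquad G_U\preceq CG .
\]
For an atom $y$ we have $U_y=F_y-\sum_{x\ne y}s_xc_{xy}xx^\top$, so $|U_y|\le5|F_y|$ by \eqref{e:row}. Hence
\begin{equation}\label{e:cross}
\tr(ZZ^\top G_U)=\sum_ys_y^2|U_y|^2\le C\alpha^2 ,
\end{equation}
and \eqref{e:basic} gives $|(S^0)^\top U|\le C\alpha$. By \eqref{e:gram}, the tensor $M_{S^0}=\X Z^\top Z\X^\top$ is within $C\alpha$ of the fully symmetric tensor $M^0=\X\Lambda^2\X^\top=\sum_xs_x^2x^{\otimes4}$. Together with \eqref{e:band}, this shows that
\begin{equation}\label{e:split}
|M_T-M^0-M_U|\le C\alpha,\qquad\text{and hence}\qquad|A_U|\le C\alpha .
\end{equation}

\step4 We claim that $|M_U|=|G_U|\le C\alpha$. Define $K,L\succeq0$ by
\[
\ip{Ky}y=\ip{D_Ty}y+|G^{1/2}E_y|^2,\qquad L=ZZ^\top+G_E .
\]
By \eqref{e:D}, \eqref{e:E}, \eqref{e:cross}, \eqref{e:split} and $G_U\preceq CG$,
\[
|A_U|^2+\tr K+\tr(LG_U)\le C\alpha^2 .
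\]
Let $\delta$ be a small absolute constant. If the claim fails for a sufficiently large constant, Lemma~\ref{l:many} applies to $U$ and yields $y$ and $\beta$. We divide all the tensors by $\beta$. This preserves \eqref{e:algebra} and the set of atoms, so we may assume $\beta=1$. Then $|E_y|\le\delta$ and $|S^0_y|\le\sqrt2\delta$, and for all $h$,
\begin{gather*}
|T'_y-yy^\top|\le3\delta,\qquad|T_y-yy^\top|\le4\delta,\\
|A_T[y,h]|\le\delta|h|,\qquad|T_{E_yh}|\le\delta|h|,\qquad\ip{ZZ^\top y}y\le\delta^2 .
\end{gather*}
We contradict the last inequality by finding an atom near $y$.

Use the norm $|h|_*=|h|+|T_h|$. By Step 1, $|h\circ h|_*\le4|h|_*^2$, and clearly $|y|_*\le3$. Put $N=T'_y-yy^\top$. We have
\[
T_{y\circ h}=T_yT_h+A_T[y,h]-T_{E_yh}=yy^\top T_h+O(\delta|h|_*)
\]
and
\[
yy^\top T_h=y(T_yh)^\top=\ip yhT_y+O(\delta|h|),
\]
with errors measured in the Euclidean norm. Thus $|Nh|_*\le C\delta|h|_*$.

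The equation $(y+h)\circ(y+h)=y+h$ is equivalent to
\[
h=(I-2yy^\top)(Ny+2Nh+h\circ h).
\]
For a suitable absolute $C_1$ and small $\delta$, the right side maps the ball $|h|_*\le C_1\delta$ to itself. By Brouwer's theorem it has a fixed point $h$ there. The vector $x=(y+h)/|y+h|$ satisfies $x\circ x=s_xx$ with $s_x=|y+h|^{-1}=1+O(\delta)$, and $|T'_x-s_xxx^\top|\le C\delta$. So $x$ is an atom, and
\[
\ip{ZZ^\top y}y\ge s_x^2\ip xy^2\ge\tfrac12 .
\]
This contradiction proves the claim. By \eqref{e:split}, $|M_T-M^0|\le C\alpha$.

\step5 List the atoms as $x_1,x_2,\dots$ with $s_1\ge s_2\ge\cdots$. The matrix $Z^\top Z$ has rank at most $m$. So the Eckart--Young theorem and \eqref{e:gram} give $\sum_{b>m}s_b^4\le C\alpha^2$. Discarding the atoms with $b>m$ changes $M^0$ by at most $C\alpha$, and preserves \eqref{e:gram} and $\|\X\|^2\le2$. We may thus assume that there are at most $m$ atoms.

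Write $Z=OH$, where $H=(Z^\top Z)^{1/2}$ and $O$ has orthonormal columns $f_b$. Then
\[
\sum_bs_b^4|x_b-f_b|^2=|(H-\Lambda)\Lambda|^2\le|H^2-\Lambda^2|^2\le C\alpha^2 .
\]
For the middle inequality, use an eigenbasis of $H$ on the left and of $\Lambda$ on the right, together with $|h-s|s\le|h^2-s^2|$ for $h,s\ge0$. Let $\mathcal F$ be the matrix with columns $f_b\otimes f_b$, and put $S=\sum_bs_bf_b^{\otimes3}$. Then $M_S=\mathcal F\Lambda^2\mathcal F^\top$, and
\[
|M^0-M_S|\le(\|\X\|+\|\mathcal F\|)\,|(\X-\mathcal F)\Lambda^2|\le C\alpha .
\]
Hence $|M_T-M_S|\le C\alpha$. Completing the $f_b$ to an orthonormal basis, with zero weights, finishes the proof.
\end{proof}

\end{document}
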